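\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\title[Cyclic groups and the Hodge filtration]
{Representations of cyclic groups in positive characteristic and the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

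\begin{abstract}
Let a cyclic group $G$ of order $p^\ell n$ act on a curve over an algebraically
closed field $K$ of characteristic $p$. Karanikolopoulos and Kontogeorgis
decomposed the $K[G]$-module of holomorphic differentials. We decompose this
module together with its embedding in de Rham cohomology. The summands are
explicit and their multiplicities are given by Boseck invariants. More generally,
for any finite group, the genus and the ramification data determine the
equivariant Hodge filtration whenever each point is weakly ramified or has
cyclic wild inertia.
\end{abstract}

\thanks{{\bf keywords:} Automorphisms, Curves, Differentials, de Rham cohomology.}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and a finite group
$G$ acting faithfully on a connected smooth projective curve $X$ over $K$. The
space $V=H^0(X,\Omega_X)$ of holomorphic differentials is a $K[G]$-submodule of
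$H=H^1_{\mathrm{dR}}(X)$. It is the first term of the Hodge--de Rham sequence
\[
 \bH(X):\qquad 0\to V\to H\to H^1(X,\cO_X)\to 0,
\]
whose last term is the dual $V^*$.

The individual terms have been studied extensively. Valentini and Madan \cite{vm}
decomposed $V$ for cyclic $p$-groups. For cyclic groups of order $p^\ell n$,
$(n,p)=1$, Karanikolopoulos and Kontogeorgis \cite[Theorem 7]{KK} expressed the
multiplicities in the Jordan decomposition
\begin{equation}\label{old}
 V\cong\bigoplus_{\lambda}\bigoplus_{k=1}^{p^\ell}V(\lambda,k)^{d(\lambda,k)}
\end{equation}
through invariants that go back to Boseck \cite{boseck}. When $G$ has cyclic
Sylow $p$-subgroups, the genus and the ramification data determine $V$, by
Bleher, Chinburg and Kontogeorgis \cite{BCK}, and they determine $H$, by Garnek
and Kontogeorgis \cite{GK}. The latter paper gives explicit formulas for
$\Z/p^\ell\Z$ and for groups with a normal Sylow subgroup of order $p$.
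Crystalline cohomology is treated in \cite{Gcrys} and weakly ramified actions in
\cite{Kock}.

Less is known about the position of $V$ inside $H$. The sequence need not split
equivariantly \cite{KT}, and Garnek \cite{Gsplit} proved that for odd $p$ it can
split only if the action is weakly ramified. As far as we know, its isomorphism
class has not been determined even for cyclic $p$-groups. Jordan theory does not
settle the question, since classifying a $K[\Z/p^\ell\Z]$-module together with a
submodule is a wild problem once $p^\ell\geq7$; see \cite{RS}.

Our aim is to show that (\ref{old}) is the first term of a decomposition of the
whole sequence. For every cyclic group and arbitrary ramification we prove in
theorem \ref{main} that
\begin{equation}\label{new}
 \bH(X)\cong\bigoplus_{\lambda}\bigoplus_{k=1}^{p^\ell}\bH(\lambda,k)^{d(\lambda,k)},
\end{equation}
where $\bH(\lambda,k)$ is an explicit sequence with first term $V(\lambda,k)$ and
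at most two Jordan blocks in the middle. Theorem \ref{general} treats every
finite group $G$, whatever its Sylow subgroups, provided each point is weakly
ramified or has cyclic wild inertia. It computes the non-split part of $\bH(X)$
and shows that the genus and the ramification data determine $\bH(X)$, together
with the cup product if $p$ is odd. This contains the determination theorems of
\cite{BCK} and \cite{GK} over $K$. Some hypothesis on the inertia groups is
necessary, as we explain at the end of the paper.

Section \ref{notation} fixes the notation and states the results. Section
\ref{reduction} reduces the problem, for an arbitrary finite group, to curves
with one wildly ramified point. Those curves are treated in section \ref{local},
and the proofs are completed in section \ref{computation}. The last section
contains consequences for the splitting problem and two examples.

\section{Notation}\label{notation}

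By a \emph{sequence} we mean a short exact sequence of $K[G]$-modules. A sequence
is determined by its first arrow, so it can be viewed as a module over a
triangular matrix algebra over $K[G]$. Hence the Krull--Schmidt--Azumaya theorem
applies to direct sums of finite dimensional sequences. We write
$\mathbf{A}\sim\mathbf{B}$ if $\mathbf{A}$ and $\mathbf{B}$ have the same
non-split indecomposable summands, with the same multiplicities. A finite
dimensional sequence is determined by its class under $\sim$ and its two end
terms. For a module $A$, let $\bS(A)$ be the split sequence
$0\to A\to A\oplus A^*\to A^*\to0$. We count $1$ as a power of $p$.

\subsection{Fields and ramification}

For $x\in X$ let $\cO_x$ be the completed local ring, $\fm_x$ its maximal ideal
and $L_x$ its fraction field. Let $G_x$ be the stabilizer, $G_{x,i}$ the lower
ramification groups, and $\theta_x$ the character of $G_x$ on $\fm_x/\fm_x^2$.
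The \emph{ramification data} consist of the $G$-set of points with $G_x\neq1$,
together with the groups $G_{x,i}$ and the characters $\theta_x$. A point is
\emph{weakly ramified} if $G_{x,2}=1$.

By the theorem of Katz and Gabber \cite[Theorem 1.4.1]{Katz}, there is a smooth
projective $G_x$-curve $X_x$ with a fixed point $\infty$ such that
$\cO_\infty\cong\cO_x$ equivariantly, $G_{x,1}$ acts freely outside $\infty$, and
$X_x/G_{x,1}\cong\PP^1$. If $x$ is weakly ramified, then $X_x$ has genus $0$ by
the Riemann--Hurwitz formula.

Suppose that $G_{x,1}$ is cyclic of order $N_x=p^\epsilon$. Its lower jumps
$b_1<\dots<b_\epsilon$ are prime to $p$. For $0\leq j<N_x$ put
\begin{equation}\label{beta}
 \beta_{x,j}=\sum_{i=1}^{\epsilon}\frac{a_ib_i}{p^i},
 \qquad\text{where } j=\sum_{i=1}^{\epsilon}a_ip^{i-1},\quad 0\leq a_i<p.
\end{equation}

\subsection{Modules}

Consider a group $P\rtimes C$, where $P=\langle\sigma\rangle$ is a cyclic
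$p$-group of order $N$ and $C$ is cyclic of order prime to $p$. We have
$K[P]=K[\eta]/(\eta^N)$, where $\eta$ is a unit multiple of $\sigma-1$ and an
eigenvector for conjugation by $C$. The indecomposable modules are the uniserial
modules $V(\lambda,k)$ of dimension $1\leq k\leq N$ whose socle is a character
$\lambda$ of $C$; see \cite[\S3]{BCK}. We call $k$ the \emph{length} of the block
$V(\lambda,k)$. Since $V(\lambda,k)$ is the kernel of $\eta^k$ on the injective
module $V(\lambda,N)$, it is injective among the modules killed by $\eta^k$. Set
\[
 \cN=\{N-1,\;N-p,\;N-p^2,\;\dots,\;0\}.
\]

\begin{definition}\label{defE}
Let $a<k<b$, where $a$ and $b$ are consecutive elements of $\cN$, and put
$U=V(\lambda,k)$. We denote by $\bE(\lambda,k)$ the sequence
\[
 0\to U\to V(\lambda,b)\oplus U/\eta^aU\to U'\to0,
\]
whose first arrow is given by the inclusion and the projection.
\end{definition}

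The cokernel $U'$ is a quotient of $V(\lambda,b)$, so it is uniserial. Its length
is $a+b-k$, which again lies strictly between $a$ and $b$. Thus $\bE(\lambda,k)$
is non-split with indecomposable end terms, and so it is indecomposable.

Now let $G=P\times T$ be cyclic, with $|P|=N=p^\ell$ and $|T|=n$. The modules
$V(\lambda,k)$ are then the Jordan blocks in (\ref{old}), indexed by the
characters $\lambda$ of $T$. Let $g_Y$ be the genus of $Y=X/G$, and define $r$ by
$p^r=\min_{x\in X}N/N_x$. Put $T_x=T\cap G_x$ and $n_x=|T_x|$. Define
$0\leq\alpha_{x,\lambda}<n_x$ by requiring
$\lambda=\theta_x^{-N_x\alpha_{x,\lambda}}$ on $T_x$.

\begin{definition}
For $0\leq j<N$ the Boseck invariants are
\[
 \Gamma_{\lambda,j}=\sum_x\left(\frac{\alpha_{x,\lambda}}{n_x}+
 \left\lceil\frac{\beta_{x,\lfloor jN_x/N\rfloor}-\alpha_{x,\lambda}}{n_x}\right\rceil\right),
\]
where $x$ runs over representatives of the ramified orbits.
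\end{definition}

Put $c(\lambda,k)=\sum_{k'>k}d(\lambda,k')$, so that
$d(\lambda,k)=c(\lambda,k-1)-c(\lambda,k)$.

\begin{proposition}\label{mult}
For $0\leq k<N$ we have
\[
 c(\lambda,k)=g_Y-1+\Gamma_{\lambda,N-1-k}+
 \begin{cases}1&\text{if $\lambda=1$ and $k=N-p^r$,}\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

These are the numbers studied in \cite{KK}, and we do not claim their computation
as new. Our invariants are normalized differently, and we include a proof because
we need to know which point each block comes from. The main result is the
following.

\begin{theorem}\label{main}
Let $G$ be cyclic of order $p^\ell n$. Then the decomposition {\rm(\ref{new})}
holds, with the multiplicities given by proposition {\rm\ref{mult}} and with
\[
 \bH(\lambda,k)=
 \begin{cases}
  \bE(\lambda,k)&\text{if $k<p^\ell-p^r$ and $p^\ell-k$ is not a power of $p$,}\\
  \bS(V(\lambda,k))&\text{otherwise.}
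 \end{cases}
\]
\end{theorem}

For an arbitrary $G$ and a point $x$ with $G_{x,1}$ cyclic, define the sequence
of $K[G_x]$-modules
\begin{equation}\label{Ex}
 \bE_x=\bigoplus_{\substack{1\leq j<N_x\\ j\text{ not a power of }p}}\ \
 \bigoplus_{\substack{e\in\Z\\ \beta_{x,j-1}<e\leq\beta_{x,j}}}
 \bE\bigl(\theta_x^{-N_xe},\,N_x-j\bigr).
\end{equation}

\begin{theorem}\label{general}
Let $G$ be a finite group. Assume that at every $x\in X$ the group $G_{x,1}$ is
cyclic or the group $G_{x,2}$ is trivial.
\begin{enumerate}
\item We have $\bH(X)\sim\bigoplus_x\Ind_{G_x}^G\bE_x$, where $x$ runs over
representatives of the orbits with $G_{x,2}\neq1$.
\item If a $G$-curve $X'$ has the same genus and ramification data as $X$, then
$\bH(X')\cong\bH(X)$. If $p$ is odd, the isomorphism can be chosen to preserve
the cup product.
\end{enumerate}
\end{theorem}

\section{Reduction to Katz--Gabber curves}\label{reduction}

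In this section the group and the ramification are arbitrary. The idea of
comparing the cohomology of $X$ with that of the curves $X_x$ is due to Garnek.
In \cite{GII} he decomposes $V$ and $H$ in this way for $p$-groups with normal
stabilizers, assuming the existence of a suitable global function. We need such a
comparison for the extension class.

Let $B\subset X$ be a finite non-empty $G$-stable set containing the ramified
points, and put $X^\circ=X\setminus B$. Write $\cO_B$, $\fm_B$ and $L_B$ for the
products of the $\cO_x$, $\fm_x$ and $L_x$ over $x\in B$. Let $\Omega(L_B)$ be the
space of continuous differentials of $L_B$, and $\Omega_B^{\log}$ the subspace of
those with at most simple poles.

The cover $X^\circ\to X^\circ/G$ of affine curves is \'etale, so $\cO(X^\circ)$
contains an element of trace $1$. By Higman's criterion the $K[G]$-modules
$\cO(X^\circ)$, $\Omega(X^\circ)$, $L_B$ and $\Omega(L_B)$ are projective.
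Projective $K[G]$-modules are injective, and they are direct sums of finite
dimensional modules. In particular $L_B/\cO(X^\circ)$ and
$\Omega(L_B)/\Omega(X^\circ)$ are projective. We write $\Sigma A$ for the cokernel
of an embedding of $A$ in a projective module. It is well defined up to
projective summands.

\begin{lemma}\label{ends}
Up to projective summands we have $H^1(X_x,\cO)\cong\Sigma\fm_x$ and
\[
 H^1(X,\cO_X)\cong\Sigma(K[B]/K)\oplus\bigoplus_{x\in B/G}\Ind_{G_x}^GH^1(X_x,\cO).
\]
\end{lemma}

\begin{proof}
We have $H^1(X,\cO_X)=L_B/(\cO(X^\circ)+\cO_B)$, and $\cO_B=K[B]\oplus\fm_B$ as a
$K[G]$-module. This gives the sequence
\begin{equation}\label{res}
 0\to(K[B]/K)\oplus\fm_B\to L_B/\cO(X^\circ)\to H^1(X,\cO_X)\to0,
\end{equation}
with projective middle term. Apply it first to $X_x$. There
$K[B]/K\cong K[B\setminus\{\infty\}]$, and the points other than $\infty$ have
stabilizers of order prime to $p$, so they contribute only projective modules.
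This gives the first assertion, and (\ref{res}) for $X$ then gives the second.
\end{proof}

\begin{proposition}\label{locglob}
We have $\bH(X)\sim\bigoplus_{x\in B/G}\Ind_{G_x}^G\bH(X_x)$.
\end{proposition}

\begin{proof}
We use the \v Cech description
\[
 H=\frac{\{(f,\omega)\in L_B/\cO_B\times\Omega(X^\circ):\ df-\omega
 \text{ has no pole on }B\}}{\{(h,dh):h\in\cO(X^\circ)\}}.
\]
Define $H_B$ by the same formula, with $\cO_B$ replaced by $\fm_B$ and with simple
poles allowed for $df-\omega$. Since $H^0(X,\cO_X(-B))=0=H^1(X,\Omega_X(B))$, we
get a sequence
\[
 \bH_B:\qquad 0\to H^0(X,\Omega_X(B))\to H_B\to H^1(X,\cO_X(-B))\to0.
\]
Making the two changes one at a time shows that $\bH_B$ is obtained from $\bH(X)$
by pulling back along $\pi:H^1(X,\cO_X(-B))\to H^1(X,\cO_X)$ and pushing out along
$\iota:V\to H^0(X,\Omega_X(B))$.

\smallskip
{\bf Step 1.} We show that $\bH(X)\sim\bH_B$. The Cartier operator $\mathcal C$
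acts on the first terms of both sequences, and Frobenius acts on the last terms.
Each of these modules $A$ has a $G$-stable Fitting decomposition
$A=A_s\oplus A_n$, where the operator is bijective on $A_s$ and nilpotent on
$A_n$. The module $H$ carries the two semilinear $G$-endomorphisms
\[
 (f,\omega)\mapsto(f^p,0),\qquad (f,\omega)\mapsto(0,\mathcal C\omega).
\]
The second is well defined because $\mathcal C$ kills exact forms, so that
$\mathcal C\omega=\mathcal C(\omega-df)$ has no pole on $B$.

The first endomorphism kills $V$ and induces Frobenius on $H^1(X,\cO_X)$. Its
bijective part therefore maps isomorphically onto $H^1(X,\cO_X)_s$. The second
extends $\mathcal C$ and has image in $V$. Its Fitting projection is therefore a
map $H\to V_s$ extending the projection $V\to V_s$. It follows that the class of
$\bH(X)$ lies in the direct summand
\[
 \mathrm{Ext}^1_{K[G]}\bigl(H^1(X,\cO_X)_n,\,V_n\bigr).
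\]
The maps $\pi$ and $\iota$ respect the Fitting decompositions. Frobenius is
bijective on $\ker\pi=K[B]/K$. The residues embed the cokernel of $\iota$ in
$K[B]$, and $\mathcal C$ is bijective on it. Hence $\pi$ and $\iota$ are
isomorphisms on the nilpotent parts. So $\bH(X)$ and $\bH_B$ are both obtained by
adding split sequences to the same sequence.

\smallskip
{\bf Step 2.} Consider the infinite dimensional sequence
\[
 \bL_B:\qquad0\to\Omega_B^{\log}\to Z\to L_B/\fm_B\to0,
\]
where $Z$ consists of the pairs $(f,\omega)\in L_B/\fm_B\times\Omega(L_B)$ with
$df-\omega\in\Omega_B^{\log}$. We claim that $\bL_B$ is the direct sum of $\bH_B$
and a split sequence of projective modules.

Map $Z$ to the projective module $\Omega(L_B)/\Omega(X^\circ)$ by
$(f,\omega)\mapsto\omega$, and call the kernel $Z'$. The map is already
surjective on $\Omega_B^{\log}$, because $H^1(X,\Omega_X(B))=0$. A section with
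values in $\Omega_B^{\log}$ splits this projective module off the first two terms
and leaves
\[
 0\to H^0(X,\Omega_X(B))\to Z'\to L_B/\fm_B\to0.
\]
The injective module $\cO(X^\circ)$ embeds in $Z'$ by $h\mapsto(h,dh)$, and the
composite to $L_B/\fm_B$ is injective. A retraction of this composite splits
$\cO(X^\circ)$ off the last two terms and leaves $\bH_B$. This proves the claim.

\smallskip
{\bf Step 3.} By the first two steps $\bH(X)\sim\bL_B$. Moreover
$\bL_B=\bigoplus_{x\in B/G}\Ind_{G_x}^G\bL_x$, where $\bL_x$ depends only on the
action of $G_x$ on $\cO_x$ and is split if $p\nmid|G_x|$. The same argument for
the curve $X_x$ gives $\bH(X_x)\sim\bL_x$. Induction takes split sequences to
split sequences, and the proposition follows.
\end{proof}

\section{The case of one wildly ramified point}\label{local}

In this section $X=X_x$ and $G=G_x=P\rtimes C$, where $P=\langle\sigma\rangle$ is
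cyclic of order $N=p^\epsilon$. We drop the index $x$. For $0\leq i\leq\epsilon$
let $X_i=X/\langle\sigma^{p^i}\rangle$, and let $g_i$ be its genus. The first
lemma is a local form of the computations in \cite{vm} and \cite{BCK}, and uses
the basis of \cite{vm}.

\begin{lemma}\label{localV}
The integers $\lfloor\beta_j\rfloor$ are non-decreasing in $j$, the number
$\beta_j$ is not an integer for $j>0$, and
\[
 V\cong\bigoplus_{j=1}^{N-1}\ \bigoplus_{\beta_{j-1}<e\leq\beta_j}
 V\bigl(\theta^{-Ne},\,N-j\bigr).
\]
\end{lemma}

\begin{proof}
Let $L_i\subset L$ be the fixed field of $\sigma^{p^i}$, and write $L_0=K((z))$.
The extension $L_i/L_{i-1}$ has jump $b_i$. So it has an Artin--Schreier
generator $y_i$ with a pole of order $b_i$ in $L_i$ and with
$\sigma^{p^{i-1}}y_i=y_i+1$. For $j$ as in (\ref{beta}) put
$w_j=\prod_iy_i^{a_i}$. The valuation of $w_j$ in $L$ is $-N\beta_j$. These
valuations are distinct modulo $N$, since $p\nmid b_i$. Hence
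$\beta_j\notin\Z$ for $j>0$, and
\[
 \fm=\bigoplus_{j=0}^{N-1}z^{\lfloor\beta_j\rfloor+1}K[[z]]\,w_j.
\]
Write $(\sigma-1)^j=\prod_i(\sigma^{p^{i-1}}-1)^{a_i}$ and apply the factors to
$w_j$ in decreasing order of $i$. This gives $(\sigma-1)^jw_j=\prod_ia_i!$, a
non-zero constant. So $w_0,\dots,w_j$ form an $L_0$-basis of $\ker\eta^{j+1}$,
and
\[
 S_j:=\eta^j(\fm\cap\ker\eta^{j+1})=z^{\lfloor\beta_j\rfloor+1}K[[z]].
\]
By definition the $S_j$ form a decreasing chain, so the $\lfloor\beta_j\rfloor$
are non-decreasing.

Choose a Jordan basis of $\fm$ for $\eta$ consisting of eigenvectors of $C$. For
$j<N$ the socles of the blocks of length $j$ are the characters occurring in
$S_{j-1}/S_j$. These are the $\theta^{Ne}$ with $\beta_{j-1}<e\leq\beta_j$. An
indecomposable projective $K[G]$-module has isomorphic top and socle, so the dual
of $\Sigma V(\lambda,j)$ is $V(\lambda^{-1},N-j)$. Lemma \ref{ends} now gives the
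formula up to projective summands. There are no such summands in $V$, since
$(\sigma-1)^{N-1}$ acts through the trace to $H^0(\PP^1,\Omega)=0$.
\end{proof}

For a sequence $0\to M'\to M\to M''\to0$, the map $\eta^cM\to\eta^cM''$ is
surjective with kernel $M'\cap\eta^cM$. Therefore
\begin{equation}\label{rank}
 \rk(\eta^c|M)\geq\rk(\eta^c|M')+\rk(\eta^c|M''),
\end{equation}
with equality exactly when $M'/\eta^cM'\to M/\eta^cM$ is injective. In that case
we call the sequence \emph{$c$-pure}.

\begin{lemma}\label{pure}
The sequence $\bH(X)$ is $c$-pure for every $c\in\cN$, and every block of $H$ has
length in $\cN$.
\end{lemma}

The second assertion also follows from the formula for $\Z/p^\epsilon\Z$ in
\cite{GK}. We deduce both assertions from crystalline cohomology.

\begin{proof}
Let $W$ be the ring of Witt vectors of $K$, and let
$D=H^1_{\mathrm{crys}}(X/W)$ be the Dieudonn\'e module of the Jacobian. It is a
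$W[G]$-module, free over $W$, with $D/pD=H$; see \cite{Oda}. Put
\[
 \nu_i=\sum_{h\in\langle\sigma^{p^i}\rangle}h,
 \qquad\text{so that}\qquad \nu_i\equiv(\sigma-1)^{N-p^i}\pmod p.
\]
The image of $\nu_i$ on the Jacobian of $X$ is isogenous to the Jacobian of
$X_i$. So $\nu_i$ has rank $2g_i$ on $D$, and $\eta^{N-p^i}$ has rank at most
$2g_i$ on $H$.

By lemma \ref{localV}, the rank of $\eta^{N-p^i}$ on $V$, and also on $V^*$, is
\[
 \sum_{j=1}^{p^i-1}(p^i-j)\bigl(\lfloor\beta_j\rfloor-\lfloor\beta_{j-1}\rfloor\bigr).
\]
The curve $X_i$ is a Katz--Gabber curve for $P/\langle\sigma^{p^i}\rangle$ with
jumps $b_1,\dots,b_i$. The same lemma applied to $X_i$ shows that this sum equals
$g_i$. Hence (\ref{rank}) is an equality for $c=N-p^i$, and $\eta^{N-p^i}$ has
rank exactly $2g_i$ on $H$.

Let $D_i$ be the kernel of $\nu_i$ on $D$, and $H_i$ the kernel of $\eta^{N-p^i}$
on $H$. The submodule $D_i$ is saturated and its rank is $\dim H_i$, so
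$D_i/pD_i=H_i$. For $i\geq1$ we have $\nu_{i-1}=\nu_i\Phi_{p^i}(\sigma)$, where
$\Phi_{p^i}$ is the cyclotomic polynomial. Thus $D_{i-1}/D_i$ is a module without
$p$-torsion over the discrete valuation ring $W[\sigma]/(\Phi_{p^i}(\sigma))$,
and so it is free. Reducing modulo $p$, we find that $H_{i-1}/H_i$ is free over
$K[\eta]/(\eta^{p^i-p^{i-1}})$. A block of $H$ with length strictly between
$N-p^i$ and $N-p^{i-1}$ would give a non-free summand of $H_{i-1}/H_i$, so there
is no such block. Finally $g_0=0$ gives $\eta^{N-1}H=0$.
\end{proof}

These two properties determine the sequence. The argument is the uniqueness of
minimal approximations in the sense of Auslander and Smal\o{} \cite{AS}.

\begin{lemma}\label{approx}
Let $0\to M'\to M\to M''\to0$ be a finite dimensional sequence. Assume that it is
$c$-pure for all $c\in\cN$ and that all blocks of $M$ have length in $\cN$. Then
it is the direct sum of a split sequence and of one copy of $\bE(\lambda,k)$ for
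each block $V(\lambda,k)$ of $M'$ with $k\notin\cN$.

The same holds if $\cN$ is replaced, here and in definition {\rm\ref{defE}}, by
any subset of $\{0,\dots,N\}$ containing $0$.
\end{lemma}

\begin{proof}
Every block of $M'$ has length at most $\max\cN$. Define an embedding
$M'\subset M_0$ block by block, using the identity if $k\in\cN$ and the first
arrow of $\bE(\lambda,k)$ otherwise. All blocks of $M_0$ have length in $\cN$,
while no block of $M_0/M'$ does. The sequence $\bE(\lambda,k)$ is $c$-pure for
$c\geq b$, since $\eta^c$ kills it. It is $c$-pure for $c\leq a$, since
$U\to U/\eta^aU$ is an isomorphism modulo $\eta^c$. So $M'\subset M_0$ is
$c$-pure for all $c\in\cN$.

Let $c\in\cN$. A homomorphism $M'\to V(\mu,c)$ factors through $M'/\eta^cM'$, and
$V(\mu,c)$ is injective among the modules killed by $\eta^c$. By purity the
homomorphism extends both to $M$ and to $M_0$. Since $M$ and $M_0$ are direct
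sums of such modules $V(\mu,c)$, there are homomorphisms $u:M_0\to M$ and
$u':M\to M_0$ that are the identity on $M'$.

Write $M_0=M_s\oplus M_n$ for the Fitting decomposition of $u'u$. Then
$M'\subset M_s$, so $M_n$ is a direct summand both of $M_0$ and of $M_0/M'$.
These modules have no block in common, so $M_n=0$ and $u'u$ is an automorphism.
Therefore $M=u(M_0)\oplus\ker u'$ with $M'\subset u(M_0)$, which is the required
decomposition.
\end{proof}

\begin{proposition}\label{localH}
If $G_{x,1}$ is cyclic, then $\bH(X_x)\sim\bE_x$, and the last term of $\bE_x$ is
dual to its first term.
\end{proposition}

\begin{proof}
By lemmas \ref{localV}, \ref{pure} and \ref{approx}, the sequence $\bH(X_x)$ is
the direct sum of $\bE_x$ and a split sequence. The terms of the split sequence
are summands of $H$, so their blocks have length in $\cN$. Hence the end terms of
$\bE_x$ consist exactly of the blocks of $V$ and of $V^*$ whose length is not in
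$\cN$.
\end{proof}

\section{Computation of $c(\lambda,k)$ and proof of the theorems}\label{computation}

\begin{proof}[Proof of theorem {\rm\ref{general}}]
The curve $X_x$ has genus $0$ when $G_{x,2}=1$. So part (1) follows from
propositions \ref{locglob} and \ref{localH}.

For part (2), let $B$ consist of the ramified points and one free orbit. By
lemmas \ref{ends} and \ref{localV}, the ramification data determine the
non-projective summands of $V$. The genus and the ramification data determine the
Brauer character of $V$, by the Chevalley--Weil formula for the cyclic subgroups
of order prime to $p$. A projective module is determined by its Brauer character.
So $V$ is determined, and so is $V^*$. By part (1), the class of $\bH(X)$ under
$\sim$ is determined as well. Hence $\bH(X)\cong\bH(X')$.

Let $p$ be odd, and let $u:H\to H'=H^1_{\mathrm{dR}}(X')$ be a $G$-isomorphism
that respects the Hodge filtrations. We use the standard square root argument.
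The cup products are $G$-invariant and symplectic, and the Hodge subspaces are
Lagrangian. So the adjoint $u^\dagger$ is also a $G$-isomorphism that respects
the filtrations. As $K$ is algebraically closed and $p\neq2$, the self-adjoint
automorphism $u^\dagger u$ has a square root $s$ that is a polynomial in
$u^\dagger u$. Then $s$ is self-adjoint, commutes with $G$ and preserves $V$, and
$us^{-1}$ is the required isometry.
\end{proof}

For the rest of this section $G=P\times T$ is cyclic. Put $m_x=N/N_x$. Since
$\sigma^{m_x}-1=(\sigma-1)^{m_x}$, induction from $G_{x,1}$ to $P$ multiplies
lengths by $m_x$. Multiplication by $m_x$ takes consecutive elements of the set
$\cN$ for $G_x$ to consecutive elements of the set $\cN$ for $G$. Hence
\begin{equation}\label{ind}
 \Ind_{G_x}^GV(\mu,k)=\bigoplus_{\lambda|_{T_x}=\mu}V(\lambda,m_xk),\qquad
 \Ind_{G_x}^G\bE(\mu,k)=\bigoplus_{\lambda|_{T_x}=\mu}\bE(\lambda,m_xk).
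\end{equation}

\begin{proof}[Proof of proposition {\rm\ref{mult}}]
We first count the non-projective blocks, using lemma \ref{ends}. The orbit of
$x\in B$ contributes to $K[B]$ one block $V(\lambda,m_x)$ for each $\lambda$ with
$\alpha_{x,\lambda}=0$. The constant function has a non-zero component in the
socle of each block with $\lambda=1$. It therefore spans the socle of a direct
summand of the minimal length $p^r$. So $K[B]/K$ is obtained from $K[B]$ by
replacing one block $V(1,p^r)$ with $V(1,p^r-1)$.

By lemma \ref{localV} and (\ref{ind}), the non-projective blocks of $V$ with
character $\lambda$ are thus the following.
\begin{itemize}
\item[(a)] For each ramified orbit, each $1\leq j<N_x$ and each integer
$e\equiv\alpha_{x,\lambda}\pmod{n_x}$ with $\beta_{x,j-1}\leq e<\beta_{x,j}$,
there is a block of length $N-m_xj$. The value $e=0$, which has $j=1$, comes from
$K[B]$. The other values come from $X_x$.
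\item[(b)] If $\lambda=1$, one block of length $N-p^r$ is removed from this list
when $r<\ell$, and one block of length $N-p^r+1$ is added when $r>0$.
\end{itemize}
For $\beta\geq0$, the number of integers $e\equiv\alpha_{x,\lambda}\pmod{n_x}$
with $0\leq e<\beta$ is $\lceil(\beta-\alpha_{x,\lambda})/n_x\rceil$. So the list
(a) contains $\Gamma_{\lambda,N-1-k}-\Gamma_{\lambda,0}$ blocks of length greater
than $k$.

We now count the projective blocks. Let $A\subset F$ be the first two terms of
(\ref{res}). Since $F$ and $\cO(X^\circ)$ are projective, we have
$\eta^{N-1}F=F^P=L_B^P/\cO(X^\circ)^P$. Therefore
$\eta^{N-1}H^1(X,\cO_X)=F^P/A^P$ is the quotient of $H^1(X/P,\cO)$ by
\[
 (K[B]/K)^P\big/\bigl(K[B]^P/K\bigr).
\]
By our description of $K[B]/K$, this space is zero if $r=0$ and is the trivial
one-dimensional $T$-module if $r>0$. The Chevalley--Weil formula for the tame
cover $X/P\to Y$ says that $\lambda$ occurs in $H^0(X/P,\Omega)$ with
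multiplicity $g_Y-1+\Gamma_{\lambda,0}$, increased by $1$ if $\lambda=1$. Hence
$d(\lambda,N)$ equals $g_Y-1+\Gamma_{\lambda,0}$, increased by $1$ if $\lambda=1$
and $r=0$. Adding this to the counts in (a) and (b) gives the formula.
\end{proof}

\begin{proof}[Proof of theorem {\rm\ref{main}}]
By (\ref{ind}), the sequence $\bE=\bigoplus_x\Ind_{G_x}^G\bE_x$ is a direct sum of
non-split indecomposable sequences $\bE(\lambda,k)$. By theorem \ref{general},
$\bH(X)$ is the direct sum of $\bE$ and a split sequence.

The first term of $\bE$ consists of the blocks in the list (a) for which $j$ is
not a power of $p$. For such a block, $N-k=m_xj$ is larger than $p^r$ and is not a
power of $p$. Every other block of $V$ has $k>N-p^r$ or has $N-k$ equal to a
power of $p$. So $\bE$ is the part of (\ref{new}) that belongs to the first case
of the theorem.

Let $A$ be the sum of the remaining blocks of $V$. The last term of $\bH(X)$ is
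$V^*$, and the end terms of $\bE$ are dual to each other by proposition
\ref{localH}. So the split summand has end terms $A$ and $A^*$, and it is
$\bS(A)$.
\end{proof}

\section{Relation to the splitting problem}

Theorem \ref{main} implies that $V$ can sit inside $H$ with quotient $V^*$ in only
one way.

\begin{corollary}
Let $G$ be cyclic, and let $M\subset H$ be a submodule with $M\cong V$ and
$H/M\cong V^*$. Then some $K[G]$-automorphism of $H$ carries $M$ to $V$.
\end{corollary}

\begin{proof}
Put $\cN'=\cN\cup\{N-p^r+1,N\}$. By theorem \ref{main}, all blocks of $H$ have
length in $\cN'$. The sequences $\bE(\lambda,k)$ that occur have $b\leq N-p^r$, so
$\bH(X)$ is $c$-pure for all $c\in\cN'$. Equality in (\ref{rank}) depends only on
the three terms, so the sequence given by $M$ is also $c$-pure for all
$c\in\cN'$. By lemma \ref{approx} for $\cN'$, the two sequences have the same
non-split summands. They also have the same end terms.
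\end{proof}

We can also decide when the sequence splits. In part (1) below, the necessity is
Garnek's theorem \cite{Gsplit}. He obtained the sufficiency for $p$-groups, under
additional hypotheses, in \cite{GI}.

\begin{corollary}\label{split}
Let $G$ be a finite group.
\begin{enumerate}
\item If $p$ is odd, then $\bH(X)$ splits if and only if every point is weakly
ramified.
\item If $p=2$ and all $G_{x,1}$ are cyclic, then $\bH(X)$ splits if and only if at
every point either $N_x\leq2$, or $N_x=4$, $b_1=1$ and $b_2\equiv1\pmod4$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The sufficiency follows from theorem \ref{general}. If $G_{x,2}\neq1$,
restrict the action to a subgroup of $G_{x,2}$ of order $p$. Its jump $b$ at $x$
is at least $2$. The number of summands in (\ref{Ex}) is
\[
 \lfloor(p-1)b/p\rfloor-\lfloor b/p\rfloor=b-1-2\lfloor b/p\rfloor\geq(b-1)/3>0.
\]

(2) The sequence $\bE_x$ is a summand of the restriction of $\Ind_{G_x}^G\bE_x$.
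So $\bH(X)$ splits if and only if all the sums (\ref{Ex}) are empty. This is
automatic for $N_x\leq2$. For $N_x=4$ it means that the interval
$(b_2/4,\ b_2/4+b_1/2]$ contains no integer, which is the stated condition. For
$N_x\geq8$ one of $j=5,6,7$ contributes, because
$\beta_{x,7}-\beta_{x,4}=b_1/2+b_2/4>1$.
\end{proof}

\begin{example}
Let $p=3$, and let $X\to\PP^1$ be a $\Z/9\Z$-cover ramified at one point, with
lower jumps $2$ and $14$. The numbers $9\beta_j$ for $j=1,\dots,8$ are
$6,12,14,20,26,28,34,40$. Writing $J_k=V(1,k)$, we find
$V\cong J_7\oplus J_5\oplus J_3\oplus J_1$, and the inclusion $V\subset H$ is
\[
 (J_7\subset J_8\oplus J_6)\oplus(J_5\subset J_6)\oplus(J_3\subset J_6)
 \oplus(J_1\subset J_6).
\]
The first summand is indecomposable. Hence no Jordan basis of $H$ contains a
basis of $V$.
\end{example}

The hypothesis of theorem \ref{general} cannot be dropped. For odd $p$ and
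$G=(\Z/p\Z)^2$, the genus and the ramification data do not even determine $V$
\cite{Gind}. The next example shows that they can fail to determine $\bH(X)$ even
when $V$ is given as well.

\begin{example}
Let $p=2$, and let the quaternion group $G$ of order $8$ act on the elliptic
curve $y^2+y=x^3$, fixing the origin. This is the only ramified point. Its
ramification groups are $G_0=G_1=G$, then $G_2=G_3=Z$, the centre, and $G_4=1$.
The modules $V$ and $V^*$ are trivial, so $H$ is given by a homomorphism
$\psi:G/Z\to K$, well defined up to a scalar. Each subgroup of order $4$ has
jumps $1$ and $3$, so $\psi$ is injective by corollary \ref{split}.

Twist the action by an automorphism $\gamma$ of $G$ that induces an involution of
$G/Z$. This changes neither $V$ nor the ramification data. Since $\gamma$ fixes a
non-trivial element of $G/Z$, a relation $\psi\gamma=c\psi$ would force $c=1$,
which contradicts the injectivity of $\psi$. So the two actions have
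non-isomorphic modules $H$.
\end{example}

\begin{remark}
The conjugate filtration cannot be added to the structure in theorem
\ref{general}. The dimension of its intersection with $V$ is the $a$-number of
$X$, and this is not a function of the genus and the ramification data, already
for $\Z/p\Z$-covers \cite{BC}. We have not decided whether the statement about
the cup product holds for $p=2$.
\end{remark}

\end{document}
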